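\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Kt}{K^{\mathrm{top}}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Coind}{Coind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Group extensions, the Kadison--Kaplansky conjecture and the Atiyah conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
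\maketitle

\begin{abstract}
The Atiyah conjecture and the Baum--Connes conjecture both predict integral traces for certain projections associated with a torsion-free group. Linnell and Schick showed that these conjectures pass to finite extensions if the kernel is cohomologically complete and has enough torsion-free quotients.

Here we show that integrality of the trace on $K_0(C^*_rG)$ needs neither condition. Let $G$ be torsion-free, and either of finite cohomological dimension or coarsely embeddable in Hilbert space. If $G$ is an extension of a group satisfying the Baum--Connes conjecture, with finite, amenable or hyperbolic quotient, then the assembly map of $G$ is split injective and $G$ satisfies the Kadison--Kaplansky conjecture. The same conclusions follow from a weak form of the Baum--Connes conjecture with coefficients, which we prove to be closed under all extensions.

We do not settle the finite extension problem for the strong Atiyah conjecture. For the groups above we obtain that conjecture for matrices with closed range. We also prove that the general problem is equivalent to inheritance by subgroups, and to the assertion that the weak Atiyah conjecture implies the strong one.
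\end{abstract}

\section{Introduction}

The von Neumann trace $\tau_G$ of a group $G$ takes all values in $[0,1]$ on projections as soon as $G$ is infinite. For torsion-free $G$, two conjectures single out projections whose trace should nevertheless be an integer. One concerns kernels of matrices over the group ring. The other concerns projections over the reduced $C^*$-algebra.

\begin{definition}
Let $G$ be a countable group. A matrix $A$ over $\C G$ with $n$ columns acts on $l^2(G)^n$ by left convolution. Let $\Delta(G)\subset\R$ be the additive group generated by all the numbers $\dim_G(\ker A)$, and let $\lcm(G)$ be the least common multiple of the orders of the finite subgroups of $G$.

We say that $G$ satisfies the \emph{strong Atiyah conjecture} if $\lcm(G)<\infty$ and $\lcm(G)\cdot\Delta(G)\subset\Z$. It satisfies the \emph{weak Atiyah conjecture} if $\Delta(G)$ is discrete.

A torsion-free group $G$ satisfies the \emph{trace conjecture} if $\tau_G(K_0(C^*_rG))=\Z$.
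\end{definition}

\begin{remark}
Since $\tau_G$ is faithful, the trace conjecture implies the \emph{Kadison--Kaplansky conjecture}: $0$ and $1$ are the only idempotents of $C^*_rG$. The trace conjecture follows in turn from the Baum--Connes conjecture, which says that the assembly map $\mu_G\colon\Kt_*(G)\to K_*(C^*_rG)$ is bijective. Counterexamples to the latter have recently been announced, including a torsion-free group for which $\mu_G$ is not injective \cite{OAI}.
\end{remark}

None of these conjectures is known to pass from a group $H$ to a finite extension $G$. Linnell and Schick \cite{LS} proved this for the strong Atiyah conjecture when $H$ has a finite classifying space, is cohomologically complete and has enough torsion-free quotients. Schick \cite{S} treated the Baum--Connes conjecture with coefficients by the same method. The extension theorems of Chabert--Echterhoff and Oyono-Oyono \cite{CE,OO} \emph{assume} the conjecture for the preimages of all finite subgroups of the quotient. For a fixed coefficient algebra this assumption cannot be dropped \cite{M}. See \cite{FN,Z} for the present state of the two problems.

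Our first result removes the assumption, as far as injectivity and the trace are concerned.

\begin{theorem}\label{theo:main}
Let $1\to H\to G\to Q\to 1$ be an exact sequence of countable groups. Assume that $H$ satisfies the Baum--Connes conjecture, and that $Q$ satisfies it with coefficients. For example, $Q$ may be finite, amenable or hyperbolic.

Suppose that $G$ is torsion-free, and that it has finite cohomological dimension or embeds coarsely in Hilbert space. Then $\mu_G$ is split injective, and $G$ satisfies the trace conjecture and the Kadison--Kaplansky conjecture.
\end{theorem}

No coefficients are required for $H$. If $Q$ is finite and $H$ has a finite classifying space, as in \cite{LS}, then the dimension hypothesis holds automatically by Serre's theorem \cite[VIII.3.1]{Br}.

The method of \cite{LS} is to factor $G\to Q$ through a torsion-free group. We leave $Q$ as it is and change the coefficients. There is a compact space $Y$ with an invariant probability measure on which all finite subgroups of $Q$ act freely. With coefficients in $C(Y)$ the troublesome finite extensions of $H$ disappear, while the measure keeps track of the trace. This suggests a definition.

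\begin{definition}\label{def:B}
A \emph{base} for a countable group $G$ is a compact metrizable $G$-space $Y$, with an invariant probability measure, such that $G$ satisfies the Baum--Connes conjecture with coefficients in $C(Y)\otimes A$ for every separable $G$-$C^*$-algebra $A$. Let $\B$ be the class of groups which have a base.
\end{definition}

Groups satisfying the conjecture with coefficients belong to $\B$, with a point as base.

\begin{theorem}\label{theo:class}
\begin{enumerate}[\normalfont(i)]
\item The class $\B$ is closed under subgroups, increasing unions and arbitrary extensions, in particular under finite extensions.
\item If a second countable locally compact group has a cocompact lattice in $\B$, then all its discrete subgroups belong to $\B$.
\item The conclusions of Theorem \ref{theo:main} hold for every torsion-free $G\in\B$ which has finite cohomological dimension or embeds coarsely in Hilbert space.
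\end{enumerate}
\end{theorem}

For the strong Atiyah conjecture our results fall short of a solution. Theorem \ref{theo:main} covers the matrices with closed range (Corollary \ref{cor:gap}). For arbitrary matrices we determine the strength of the problem.

\begin{theorem}\label{theo:equiv}
The following statements about countable groups are equivalent.
\begin{enumerate}[\normalfont(i)]
\item The strong Atiyah conjecture passes to all finite extensions.
\item It passes to extensions with quotient of prime order.
\item It passes to all subgroups.
\item It passes to subgroups of finite index.
\item The weak Atiyah conjecture implies the strong Atiyah conjecture.
\end{enumerate}
\end{theorem}

We do not decide whether these statements are true. Nor do we prove that $\mu_G$ is surjective in Theorem \ref{theo:main}.

Several ideas come from earlier work. Proving injectivity by passing to coefficients in a highly connected compact space goes back to Higson \cite{H}, and is related to the descent principle of Emerson and Meyer \cite{EM}. Closest to Theorem \ref{theo:class} is the $\tau$-Baum--Connes conjecture of Antonini, Azzali and Skandalis \cite{AAS}, whose permanence properties are studied in \cite{tau}. That conjecture has real coefficients, whereas we need integral statements. Theorem \ref{theo:equiv} rests on a formula for free products, a variant of results of S\'anchez-Peralta \cite{SP} and of Belinschi, Bercovici and Liu \cite{BBL}.

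\section{Known results about the Baum--Connes conjecture}

In this section we collect the results which we use without proof. Discrete groups are countable, locally compact groups are second countable, $C^*$-algebras are separable, and tensor products are minimal. We say that \emph{$G$ satisfies BC for $A$} if
\[
\mu_G^A\colon \Kt_*(G;A)\to K_*(A\rtimes_rG)
\]
is bijective. This map is natural in $A$.

\begin{proposition}\label{prop:perm}
\begin{enumerate}[\normalfont(i)]
\item The algebras for which $G$ satisfies BC are closed under suspension, finite sums and closures of increasing unions. If an extension of $G$-algebras has an equivariant completely positive contractive section, and $G$ satisfies BC for two of its terms, then it does so for the third \cite{CE,MN}.
\item Let $H$ be a closed subgroup of a locally compact group $L$, and $A$ an $H$-algebra. Then $H$ satisfies BC for $A$ if and only if $L$ satisfies BC for $\Ind_H^LA$ \cite[\S2]{CE}.
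\item Let $\pi\colon G\to Q$ be a surjection of discrete groups. Suppose that $\pi^{-1}(F)$ satisfies BC for $A$ for every finite $F\le Q$. Then $G$ satisfies BC for $A$ if and only if $Q$ satisfies BC for $(C_0(Q)\otimes A)\rtimes_rG$. Here $G$ acts on $Q$ by left translation and $Q$ by right translation \cite[Theorem 2.1]{CEO}, \cite[\S10]{MN}.
\item If a discrete group $G$ is an increasing union of subgroups which satisfy BC for the $G$-algebra $A$, then $G$ satisfies BC for $A$ \cite[\S10]{MN}.
\end{enumerate}
\end{proposition}

The algebra in (iii) is the usual Morita equivalent model for $A\rtimes_r\ker\pi$ with its twisted $Q$-action. We will also use that $\Ind_H^L(A)\otimes B\cong\Ind_H^L(A\otimes B)$ for every $L$-algebra $B$.

From now on $G$ is discrete. Let $E$ be a second countable locally compact model for the universal proper $G$-space.

\begin{proposition}[{\cite[Theorems 5.2 and 7.1]{MN}}]\label{prop:rkk}
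The functor $\Kt_*(G;-)$ factors through the canonical functor from $KK^G$ to Kasparov's category $RKK^G(E)$.

In particular, a continuous equivariant family of $*$-homomorphisms $(\phi_e\colon A\to B)_{e\in E}$ induces a map $\Kt_*(G;A)\to\Kt_*(G;B)$. This map depends only on the homotopy class of the family and respects composition. For a constant family it is the usual induced map.
\end{proposition}

\begin{proposition}[\cite{Tu}]\label{prop:gamma}
If $G$ embeds coarsely in Hilbert space, there is an idempotent $\gamma\in KK^G(\C,\C)$ such that, for every $A$, the map $\mu_G^A$ is split injective with image $\gamma\cdot K_*(A\rtimes_rG)$. The action of $\gamma$ is natural in $A$.
\end{proposition}

\begin{proposition}[\cite{At,L1}]\label{prop:index}
The group $\tau_G(\im\mu_G)$ is contained in the ring obtained from $\Z$ by inverting the orders of the finite subgroups of $G$. If $G$ is torsion-free, it equals $\Z$.
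\end{proposition}

Finally, groups with the Haagerup property \cite{HK} and hyperbolic groups \cite{La} satisfy BC for all coefficients. The first class contains all amenable groups.

\section{Extensions and invariant measures}

In this section we prove parts (i) and (ii) of Theorem \ref{theo:class}. By a \emph{probability $G$-space} we mean a compact metrizable $G$-space with an invariant Borel probability measure. Countable products of such spaces are again of this kind. The product of a base with any probability $G$-space is a base, because the second factor can be absorbed in $A$.

\begin{lemma}\label{lem:coind}
Let $H\le G$ and let $Y$ be a probability $H$-space. Then
\[
\Coind_H^GY:=\{\phi\colon G\to Y\mid \phi(hg)=h\phi(g)\text{ for }h\in H,\ g\in G\}
\]
is a probability $G$-space under right translation. As an $H$-space it is the product of $Y$ and another probability $H$-space.
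\end{lemma}
\begin{proof}
A choice of coset representatives identifies the space with $Y^{H\backslash G}$. An element of $G$ permutes the factors and acts on each of them by an element of $H$. Hence it preserves the product measure. The subgroup $H$ fixes the trivial coset and permutes the others, and evaluation at $1$ identifies the factor of the trivial coset with $Y$.
\end{proof}

\begin{definition}\label{def:YQ}
For a group $Q$, put $Y_Q:=\prod_F\Coind_F^QF$. Here $F$ runs through the countably many finite subgroups of $Q$, and each acts on itself by left translation.
\end{definition}

Thus $Y_Q$ is a totally disconnected probability $Q$-space. By Lemma \ref{lem:coind}, its restriction to a finite subgroup $F$ has the form $F\times Z$, with $Z$ compact and totally disconnected.

\begin{proposition}\label{prop:ext}
Let $1\to H\to G\xrightarrow{\pi}Q\to1$ be exact. If $H$ and $Q$ belong to $\B$, so does $G$.
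\end{proposition}
\begin{proof}
Choose bases $S$ for $H$ and $T$ for $Q$, and put
\[
Y:=\Coind_H^GS\times Y_Q\times T .
\]
Let $A$ be a $G$-algebra. We apply Proposition \ref{prop:perm}(iii) to $C(Y)\otimes A$.

Let $F\le Q$ be finite and put $G_F:=\pi^{-1}(F)$. As a $G_F$-algebra,
\[
C(Y)\otimes A\cong C(G_F/H)\otimes B\cong\Ind_H^{G_F}B,
\qquad B:=C(\Coind_H^GS\times Z\times T)\otimes A .
\]
By Lemma \ref{lem:coind}, the $H$-algebra $B$ has $C(S)$ as a tensor factor. So $H$ satisfies BC for $B$, and $G_F$ satisfies BC for $C(Y)\otimes A$ by Proposition \ref{prop:perm}(ii).

Now write $C(Y)\otimes A=C(T)\otimes A'$. On $Q\times T$ introduce the coordinates $(q,q^{-1}t)$. In these coordinates $G$ acts trivially on the second factor, while right translation by $Q$ acts on it by the given action. This gives an isomorphism of $Q$-algebras
\[
(C_0(Q)\otimes C(T)\otimes A')\rtimes_rG\cong C(T)\otimes\bigl((C_0(Q)\otimes A')\rtimes_rG\bigr).
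\]
Since $T$ is a base, $Q$ satisfies BC for this algebra. Hence $Y$ is a base for $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:class}(i) and (ii)]
Extensions have just been treated.

Let $Y$ be a base for $G$, let $H\le G$, and let $A$ be an $H$-algebra. Then $\Ind_H^G(C(Y)\otimes A)\cong C(Y)\otimes\Ind_H^GA$. So $Y$ is a base for $H$ by Proposition \ref{prop:perm}(ii).

Let $G$ be the increasing union of subgroups $G_n$ with bases $Y_n$. By Lemma \ref{lem:coind}, the probability $G$-space $\prod_n\Coind_{G_n}^GY_n$ is a base for every $G_n$. By Proposition \ref{prop:perm}(iv) it is a base for $G$.

Finally, let $H$ be a cocompact lattice in $L$ with base $S$, and let $G\le L$ be discrete. The space $Y:=L\times_HS$ is compact and metrizable. The invariant measures on $L/H$ and $S$ combine to an $L$-invariant probability measure on it. For a $G$-algebra $A$ we have
\[
\Ind_G^L(C(Y)\otimes A)\cong C(Y)\otimes\Ind_G^LA\cong\Ind_H^L\bigl(C(S)\otimes\Ind_G^LA\bigr).
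\]
Two applications of Proposition \ref{prop:perm}(ii) show that $Y$ is a base for $G$.
\end{proof}

In Theorem \ref{theo:main} the kernel satisfies the conjecture only without coefficients. For this case we need the following variant.

\begin{proposition}\label{prop:nocoeff}
Let $1\to H\to G\xrightarrow{\pi}Q\to1$ be exact. Suppose that $H$ satisfies BC for $\C$ and that $Q$ satisfies BC for all coefficients. Then $G$ satisfies BC for $C(Y_Q^k)$ for every $k\ge1$.
\end{proposition}
\begin{proof}
Let $F\le Q$ be finite. As an $F$-space, $Y_Q^k\cong F\times Z$ with $Z$ compact, metrizable and totally disconnected. Hence $C(Y_Q^k)\cong\Ind_H^{\pi^{-1}(F)}C(Z)$, where $H$ acts trivially on $Z$. The algebra $C(Z)$ is the closure of an increasing union of algebras $\C^m$. Now apply parts (i), (ii) and (iii) of Proposition \ref{prop:perm} in turn.
\end{proof}

\section{Extensions and the trace}

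We now return from coefficients in $C(Y)$ to trivial coefficients. For a non-empty compact $G$-space $Y$, let $\iota_Y\colon\C\to C(Y)$ be the unit. We use the same symbol for the maps it induces on both sides of the assembly map.

An invariant probability measure $\nu$ on $Y$ defines a trace $\tau_\nu$ on $C(Y)\rtimes_rG$, by integration of the coefficient of the identity element. It satisfies
\begin{equation}\label{eq:trace}
\tau_\nu\circ\iota_Y=\tau_G\quad\text{on }K_0(C^*_rG).
\end{equation}
It therefore suffices to show that every class in $K_0(C^*_rG)$ agrees with an assembled class after applying $\iota_Y$.

\subsection{Coarsely embeddable groups}

This case is easy, and the argument may well be familiar to experts. Torsion is allowed here.

\begin{proposition}\label{prop:coarse}
Suppose that $G$ embeds coarsely in Hilbert space and satisfies BC for $C(Y)$, where $Y$ is a probability $G$-space. Then $\mu_G$ is split injective and $\tau_G(K_0(C^*_rG))=\tau_G(\im\mu_G)$.
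\end{proposition}
\begin{proof}
We use Proposition \ref{prop:gamma}, which gives split injectivity. Since $\mu_G^{C(Y)}$ is onto, $\gamma$ acts as the identity on $K_*(C(Y)\rtimes_rG)$. For $x\in K_0(C^*_rG)$ we get $\iota_Y(\gamma x)=\gamma\,\iota_Y(x)=\iota_Y(x)$. By \eqref{eq:trace}, $x$ has the same trace as $\gamma x\in\im\mu_G$.
\end{proof}

\subsection{Joins}

For groups of finite cohomological dimension we do not assume that a $\gamma$-element exists. We construct a substitute from the joins $Y^{*n}$ of $n$ copies of $Y$. These are compact metrizable $G$-spaces.

\begin{lemma}\label{lem:join}
If $G$ satisfies BC for $C(Y^k)$ whenever $1\le k\le m$, then it satisfies BC for $C(Y^{*m})$.
\end{lemma}
\begin{proof}
We show by induction on $n\ge1$ that $G$ satisfies BC for $C(Y^k\times Y^{*n})$ whenever $k\ge0$ and $k+n\le m$. The case $n=1$ is the hypothesis.

For $n>1$ put $W:=Y^{*(n-1)}$, so that $Y^{*n}=Y*W$. Restriction to the two ends of the join is a surjection
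\[
C(Y^k\times(Y*W))\to C(Y^{k+1})\oplus C(Y^k\times W)
\]
with kernel $C_0(0,1)\otimes C(Y^{k+1}\times W)$. Linear interpolation along the join coordinate is an equivariant unital completely positive section. The claim follows from the inductive hypothesis and Proposition \ref{prop:perm}(i).
\end{proof}

\begin{lemma}\label{lem:map}
If $G$ has a $d$-dimensional classifying space and $Y$ is non-empty, there is a continuous $G$-map $f\colon E\to Y^{*(d+1)}$.
\end{lemma}
\begin{proof}
Choose a $d$-dimensional simplicial classifying space, and let $E_0$ be the universal cover of its barycentric subdivision. The vertices of $E_0$ have types $0,\dots,d$, and the vertices of a simplex have distinct types. The group $G$ acts freely on the vertices and preserves types.

Choose an equivariant map from the set of vertices to $Y$. Send each vertex of type $i$ to the corresponding point of the $i$th copy of $Y$, and extend affinely over simplices. This gives a $G$-map $E_0\to Y^{*(d+1)}$.

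Since $G$ is torsion-free, $E\to E/G$ is a principal bundle over a paracompact space. So there is a $G$-map $E\to E_0$, and we let $f$ be the composite.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{theo:descent}
Let $G$ have a $d$-dimensional classifying space. Let $Y$ be a non-empty compact metrizable $G$-space such that $G$ satisfies BC for $C(Y^k)$ for $1\le k\le d+2$. Then there is a homomorphism $r\colon K_*(C^*_rG)\to\Kt_*(G)$ with
\[
r\circ\mu_G=\id\qquad\text{and}\qquad\iota_Y\circ\mu_G\circ r=\iota_Y .
\]
If $Y$ carries an invariant probability measure, then $G$ satisfies the trace conjecture.
\end{theorem}
\begin{proof}
Put $W:=Y^{*(d+1)}$ and $X:=Y*W$. By Lemma \ref{lem:join}, $\mu_G^{C(X)}$ is bijective. Let $\rho\colon C(X)\to C(Y)$ be restriction to the first end of the join, so that $\rho\circ\iota_X=\iota_Y$.

Take $f\colon E\to W\subset X$ from Lemma \ref{lem:map}. Evaluation at the points $f(e)$ is an equivariant family of $*$-homomorphisms $C(X)\to\C$. By Proposition \ref{prop:rkk} it induces a map
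\[
\theta\colon\Kt_*(G;C(X))\to\Kt_*(G).
\]
Each evaluation is unital, so $\theta\circ\iota_X=\id$.

The map
\[
E\times Y\times[0,1]\to Y*W,\qquad(e,y,t)\mapsto(1-t)y+tf(e),
\]
is continuous and equivariant. It defines a homotopy of families of $*$-homomorphisms $C(X)\to C(Y)$. At $t=0$ the family is constant with value $\rho$. At $t=1$ it is evaluation at $f(e)$ followed by $\iota_Y$. Consequently
\begin{equation}\label{eq:rho}
\rho=\iota_Y\circ\theta\quad\text{on }\Kt_*(G;C(X)).
\end{equation}

Define $r:=\theta\circ(\mu_G^{C(X)})^{-1}\circ\iota_X$. Naturality of assembly gives $r\circ\mu_G=\theta\circ\iota_X=\id$.

Given $x\in K_*(C^*_rG)$, write $\iota_X(x)=\mu_G^{C(X)}(a)$, so that $r(x)=\theta(a)$. Using naturality and \eqref{eq:rho}, we obtain
\[
\iota_Y(x)=\rho\bigl(\mu_G^{C(X)}(a)\bigr)=\mu_G^{C(Y)}(\rho(a))
=\mu_G^{C(Y)}\bigl(\iota_Y\theta(a)\bigr)=\iota_Y\bigl(\mu_G(r(x))\bigr).
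\]
This is the second identity.

Finally, suppose that $Y$ has an invariant probability measure and that $x$ has degree $0$. By \eqref{eq:trace}, $\tau_G(x)=\tau_G(\mu_G(r(x)))$. This is an integer by Proposition \ref{prop:index}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main} and Theorem \ref{theo:class}(iii)]
In both situations there is a probability $G$-space $Y$ such that $G$ satisfies BC for every $C(Y^k)$, $k\ge1$. In the first take $Y=Y_Q$ and use Proposition \ref{prop:nocoeff}. In the second take a base.

If $G$ has finite cohomological dimension, it has a finite-dimensional classifying space \cite[VIII.7.1]{Br}, and Theorem \ref{theo:descent} applies. If $G$ embeds coarsely, use Propositions \ref{prop:coarse} and \ref{prop:index}.
\end{proof}

\begin{remark}
In the coarsely embeddable case the same proof applies to groups with torsion. It shows that $\tau_G(K_0(C^*_rG))$ lies in the ring of Proposition \ref{prop:index}, which is L\"uck's modified trace conjecture \cite{L1}.
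\end{remark}

\section{Finite extensions and the Atiyah conjecture}

\begin{corollary}\label{cor:gap}
Let $G$ be as in Theorem \ref{theo:main} or Theorem \ref{theo:class}(iii). If a matrix $A$ over $\C G$ has closed range on $l^2(G)^n$, then $\dim_G(\ker A)\in\Z$.
\end{corollary}
\begin{proof}
The point $0$ is not an accumulation point of the spectrum of $A^*A$. The projection onto $\ker A$ is therefore a continuous function of $A^*A$, and so lies in $M_n(C^*_rG)$.
\end{proof}

In the rest of this section we prove Theorem \ref{theo:equiv}. We use additivity of the von Neumann dimension and its behaviour under induction and restriction \cite[\S1.1]{L2}. In particular, $\Delta(H)\subset\Delta(G)$ if $H\le G$, and $[G:H]\cdot\Delta(G)\subset\Delta(H)$ if the index is finite.

\subsection{Free products}

The theorem of \cite{SP} assumes the strong Atiyah conjecture for the factors. We need a version without this assumption.

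\begin{proposition}\label{prop:free}
For arbitrary countable groups, $\Delta(G_1*G_2)=\Delta(G_1)+\Delta(G_2)$.
\end{proposition}
\begin{proof}
Put $G:=G_1*G_2$. The inclusion $\supset$ is clear. Let $A$ be a matrix over $\C G$.

We first apply Higman's linearization. If $b$ is a column and $c$ is a row, then $A_0+bc$ and $\left(\begin{smallmatrix}A_0&b\\c&-1\end{smallmatrix}\right)$ have isomorphic kernels. Using this repeatedly to split the words which occur in $A$, we may assume that $A=A_1+A_2$, where $A_i$ is an $m\times n$ matrix over $\C G_i$.

For $v\in l^2(G)^n$ define elements of $l^2(G;\C^{n+m})$ by
\[
d_1v:=(v,A_1v),\qquad d_2v:=(v,-A_2v).
\]
Then $V:=\ker A$ is the set of $v$ with $d_1v=d_2v$. Put
\[
L:=\{(d_1v)(1)\mid v\in V\}\subset\C^{n+m},\qquad
W_i:=\{v\mid (d_iv)(x)\in L\text{ for all }x\in G\}.
\]
The space $W_i$ is the kernel of a matrix over $\C G_i$, so $\dim_GW_i\in\Delta(G_i)$. Since $V$ is invariant under right translation, $V\subset W_1\cap W_2$. Hence the bounded equivariant operator
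\[
\partial\colon W_1\oplus W_2\to l^2(G;L),\qquad(v_1,v_2)\mapsto d_1v_1-d_2v_2,
\]
has kernel $\{(v,v)\mid v\in V\}$.

We claim that $\partial$ has dense image. Let $\phi\in l^2(G;L)$ be orthogonal to the image, and let $v\in V$. The function
\[
c(x):=\langle\phi(x),(d_1v)(x)\rangle=\langle\phi(x),(d_2v)(x)\rangle
\]
belongs to $l^1(G)$. The operator $d_i$ commutes with restriction to a coset $G_ix$. So the restriction of $v$ to this coset, extended by zero, lies in $W_i$. Orthogonality gives
\begin{equation}\label{eq:coset}
\sum_{y\in G_ix}c(y)=0\qquad(x\in G,\ i=1,2).
\end{equation}

The cosets $G_ix$ are the vertices of the Bass--Serre tree, and the elements of $G$ are its edges. Remove the edge $1$ and consider the component containing the vertex $G_1$. Add the equations \eqref{eq:coset} over the vertices of this component, with sign $(-1)^{i+1}$. The sum converges absolutely, and every edge inside the component cancels. We are left with $c(1)=0$.

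As $v$ was arbitrary, $\phi(1)\in L$ is orthogonal to $L$, and hence zero. The same applies to all right translates of $\phi$, so $\phi=0$. This proves the claim, and additivity of dimension yields
\[
\dim_GV=\dim_GW_1+\dim_GW_2-\dim_\C L\in\Delta(G_1)+\Delta(G_2).\qedhere
\]
\end{proof}

Write $C_N$ for the cyclic group of order $N$. Observe that $\Delta(C_N)=\frac1N\Z$.

\begin{corollary}\label{cor:embed}
If $\Delta(G_0)=\frac1N\Z$, then the free product of $G_0$ with any positive finite number of copies of $C_N$ satisfies the strong Atiyah conjecture.
\end{corollary}
\begin{proof}
If $F\le G_0$ is finite, then $1/|F|\in\Delta(G_0)$. So $\lcm(G_0)$ divides $N$. Finite subgroups of a free product are conjugate into the factors. Hence the free product has $\lcm$ equal to $N$, and its group $\Delta$ is $\frac1N\Z$ by Proposition \ref{prop:free}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:equiv}}

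The weak conjecture passes to subgroups and to overgroups of finite index. If it holds, $\lcm$ is finite. Therefore (v) implies (i) and (iii). Clearly (i) implies (ii), and (iii) implies (iv).

Now suppose that (v) fails. Then there is a group $G_0$ with $\Delta(G_0)=\frac1N\Z$ such that $\lcm(G_0)$ is a proper divisor of $N$. We show that (iv) and (ii) fail.

The group $G_0*C_N$ satisfies the strong conjecture by Corollary \ref{cor:embed}. The kernel of its projection onto $C_N$ is the free product of $N$ copies of $G_0$. This kernel has the same $\lcm$ as $G_0$ and contains $G_0$, so it violates the strong conjecture. Thus (iv) fails.

Next choose a prime $p$ such that $p\cdot\lcm(G_0)$ divides $N$, and put
\[
G:=(G_0\times C_p)*C_N .
\]
Then $\lcm(G)=N$. Let $G\to C_p$ be the projection which is trivial on $G_0$ and $C_N$. By the Kurosh subgroup theorem, its kernel $H$ is the free product of $G_0$ and $p$ copies of $C_N$. So $H$ satisfies the strong conjecture by Corollary \ref{cor:embed}.

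Let $e\in\C C_p$ be the averaging idempotent. If $A$ is a matrix over $\C G_0$, then the common kernel of $A$ and $1-e$ over $G_0\times C_p$ has dimension $\frac1p\dim_{G_0}(\ker A)$. Hence $\frac1{pN}\in\Delta(G)$, and $G$ violates the strong conjecture. Thus (ii) fails. \qed

\section{Examples}

\begin{example}
Consider the smallest class of countable groups which contains the amenable and the hyperbolic groups and is closed under subgroups, increasing unions and extensions. It is contained in $\B$ by Theorem \ref{theo:class}(i). Its members are exact, and hence embed coarsely in Hilbert space \cite[Chapter 5]{BO}. So all its torsion-free members satisfy the Kadison--Kaplansky conjecture. The quotients and intermediate groups used in building them may have arbitrary torsion.
\end{example}

\begin{example}
Let $L$ be a finite product of connected adjoint simple Lie groups of real rank one, with factors of type $Sp(n,1)$ and $F_4^{-20}$ allowed. Each factor has a cocompact lattice, which is hyperbolic. The product of these lattices is in $\B$. By Theorem \ref{theo:class}(ii), so is every discrete subgroup of $L$.

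A torsion-free discrete subgroup acts freely on the symmetric space of $L$, and so has finite cohomological dimension. It therefore satisfies the Kadison--Kaplansky conjecture, whether or not it is a lattice.
\end{example}

\begin{example}
The weak Atiyah conjecture holds for virtually locally indicable groups \cite{JL}. It also holds for finitely generated linear groups in characteristic zero, for mapping class groups and for $\mathrm{Out}(F_n)$; see \cite{FN} and the references there. By Corollary \ref{cor:embed}, each of these groups is a free factor of a group satisfying the strong Atiyah conjecture.
\end{example}

\end{document}
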